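\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Vol}{\operatorname{Vol}}

\title{Ronkin type currents for coamoebas in arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Johansson and Samuelsson Kalm showed that the real translates of an algebraic hypersurface in the complex torus have an average, which is supported on the shell of the coamoeba. We prove this in every codimension, with the optimal rate of convergence. We then take up their question whether a growth condition can replace algebraicity. In general it cannot. We describe the cluster points of the averages for every closed positive current of finite degree, and in bidegree $(1,1)$ we determine all possible cluster sets and the sharp growth condition for convergence.
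\end{abstract}

\maketitle

\section{Introduction}

Let $X=\C^n/(2\pi i\Z)^n=\R^n\times\T^n$, $n\geq2$, with coordinates $z=x+iy$. The exponential map identifies $X$ with $(\C^*)^n$, and the images of a subvariety in $\R^n$ and $\T^n$ are its \emph{amoeba} and \emph{coamoeba}. Given a closed positive current $T$ on $X$ of bidimension $(d,d)$, $1\leq d\leq n-1$, put $T^r(z)=T(z+r)$ and
\[
\check T^R:=\frac{1}{\kappa_dR^d}\int_{r\in\R^n,\ |r|<R}T^r\,dr,\qquad \check T:=\lim_{R\to\infty}\check T^R,
\]
when the limit exists. Here $\kappa_d$ is the volume of the unit ball in $\R^d$. We write $\B$ for the open unit ball in $\R^n$, and $\gamma(\sigma)=\Vol_d(\sigma\cap\B)/\kappa_d$ for the solid angle of a $d$-dimensional cone $\sigma$.

Let $f=\sum c_\alpha e^{\alpha\cdot z}$, $\alpha\in\Z^n$, be an exponential polynomial and let $T_f=dd^c\log|f|$, where $dd^c=i\partial\bar\partial/\pi$. The average of the imaginary translates of $T_f$ is $dd^c$ of the Ronkin function, see \cite{PR}. For the real translates, the main theorem of Johansson and Samuelsson Kalm \cite{JS} states that
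\begin{equation}\label{JS}
\check T_f=\sum_\Gamma\gamma(\sigma_\Gamma)\,\check T_{f_\Gamma}.
\end{equation}
The sum is over the edges $\Gamma$ of the Newton polytope, $\sigma_\Gamma$ is the normal cone of $\Gamma$, and $f_\Gamma$ consists of the terms of $f$ with $\alpha\in\Gamma$. Thus $\check T_f$ lives on the \emph{shell} of the coamoeba. A potential of $\check T_f$ is their Ronkin type function.

Our first result extends \eqref{JS} to all codimensions. The error estimate is new also for hypersurfaces. By a \emph{coset} of a rational subspace $L\subset\R^n$ we mean the image in $X$ of a translate of $L\otimes\C$.

\begin{theorem}\label{cycles}
Let $V$ be an effective analytic cycle of pure dimension $d$ in $X$ and let $T_V$ be its current of integration. Then $\check T_V$ exists if and only if $V$ is algebraic. In that case there is a complete rational fan $\Sigma$, with set of $d$-dimensional cones $\Sigma_d$, such that the following holds.
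\begin{itemize}
\item[(i)] For each $\sigma\in\Sigma_d$ there is a finite sum $V_\sigma$ of cosets of $\operatorname{span}\sigma$ such that $T_V^{sv}\to T_{V_\sigma}$ as $s\to+\infty$, for all $v$ in the relative interior of $\sigma$.
\item[(ii)] $\check T_V=\sum_{\sigma\in\Sigma_d}\gamma(\sigma)\,\check T_{V_\sigma}$.
\item[(iii)] $|\langle\check T_V^R-\check T_V,\xi\rangle|\leq C_{V,S}\|\xi\|_{C^1}/R$ for $R\geq1$ and all test forms $\xi$ supported in $\{|x|\leq S\}$.
\end{itemize}
The order $1/R$ is optimal for all $n$ and $d$.
\end{theorem}

The cones with $V_\sigma\neq0$ make up the tropical variety of $V$, and the $V_\sigma$ are its initial degenerations, see \cite{MS}. So $\check T_V$ is supported on the part of the phase limit set of Nisse and Sottile \cite{NS} that belongs to the maximal cones. If $V=\operatorname{div}f$, then $V_\sigma=\operatorname{div}f_\Gamma$ for $\sigma\subset\sigma_\Gamma$, and we recover \eqref{JS}.

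It is left open in \cite{JS} whether the limit exists if one assumes only periodicity and the growth of an exponential polynomial. A holomorphic function on $X$ with $\log|f|\leq A|x|+B$ is an exponential polynomial by Cauchy's estimates. We therefore consider the question for plurisubharmonic functions and, more generally, for currents. We say that $T$ has \emph{finite degree} if its mass on $\{|x|<R\}$ is $O(R^d)$. This is necessary for $\check T$ to exist, and one would like it to be sufficient.

We regard $T$ as a measure with values in the space $\Lambda^{d,d}$ of $(d,d)$-vectors. Let $\Theta_R$ be the image of $T/(\kappa_dR^d)$ under the map $z\mapsto x/R$. For a rational subspace $L$, let $L^\circ$ be the set of points of $L$ that lie in no smaller rational subspace.

\begin{theorem}\label{currents}
Let $T$ be a closed positive current of bidimension $(d,d)$ and finite degree.
\begin{itemize}
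\item[(i)] As $R\to\infty$, $\Theta_R$ converges weakly to a measure $\Theta$ on $\R^n$.
\item[(ii)] The cluster set of $\check T^R$ is non-empty, compact and connected. Each of its elements is a sum $\sum_Ldx\otimes\mu_L$ of closed positive currents, indexed by the rational subspaces $L$ with $\dim L\geq d$. Here $\mu_L$ is a measure on $\T^n$ that is tangent to $L\otimes\C$ and invariant under translation by $L$, and $\mu_L(\T^n)=\Theta(L^\circ\cap\B)$.
\end{itemize}
In particular, $\check T=dx\otimes\Theta(\B)\,dy$ if $\Theta$ has no mass on any rational hyperplane.
\end{theorem}

Here and below, $dy$ is the Haar probability measure on $\T^n$. If $\dim L=d$, then $dx\otimes\mu_L$ is a superposition of the currents $\check T_Z$, with $Z$ a coset of $L$. Part (i) implies that Babaee's dynamical tropicalisation \cite{Bab}, the limit of $k^{d-n}\Phi_k^*T$ where $\Phi_k(z)=kz$, exists for every $T$ of finite degree. To our knowledge this was known for algebraic cycles \cite{Bab} and in bidegree $(1,1)$, where it amounts to the existence of indicators \cite{Ras}.

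In bidegree $(1,1)$ we can give a complete answer. The currents of finite degree are then the currents $T_u=dd^cu$, where $u\not\equiv-\infty$ is plurisubharmonic on $X$ and of \emph{linear growth}, $u\leq A|x|+B$. The Ronkin function $N_u(x)=\int u(x+iy)\,dy$ is convex, and $\lim_{s\to\infty}N_u(sx)/s$ is the support function $h_K$ of a compact convex set $K$, the \emph{Newton body} of $u$. Let $K^v$ be the face of $K$ with outer normal $v$. Let $\beta$ run through the primitive vectors of $\Z^n$, one from each pair $\pm\beta$, and let $\ell_\beta(v)$ be the width of $K^v$ in the direction of $\beta$. Put
\[
w_\beta=\frac1{\kappa_{n-1}}\int_{\beta^\perp\cap\B}\ell_\beta(v)\,dv,\qquad \mathcal B(K)=\{\beta;\ w_\beta>0\},\qquad Q_K=\frac{D^2h_K(\B)}{\kappa_{n-1}},
\]
where $D^2h_K$ is the Hessian measure. For a polytope, $w_\beta$ is the sum of $\gamma(\sigma_\Gamma)\Vol_1(\Gamma)$ over the edges parallel to $\beta$.

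Let $\mathcal G$ be the set of continuous functions $g$ on $\R/2\pi\Z$ with mean zero and $g''\geq-1$. It is compact and convex. To $G=(G_\beta)\in\mathcal G^{\mathcal B(K)}$ we associate the Ronkin type function
\[
\varphi_G(y)=\tfrac12\,y^tQ_Ky+\sum_{\beta\in\mathcal B(K)}\frac{w_\beta}{|\beta|^2}\,G_\beta(\beta\cdot y),
\]
and we let $\mathcal S(K)$ be the set of all the currents $dd^c\varphi_G$.

\begin{theorem}\label{psh}
Let $K\subset\R^n$ be compact and convex.
\begin{itemize}
\item[(i)] If $u$ has linear growth and Newton body $K$, then the cluster set of $\check T_u^R$ is a non-empty compact connected subset of $\mathcal S(K)$.
\item[(ii)] If in addition $N_u-h_K$ is bounded, or $\dim K\leq1$, then $\check T_u$ exists. If $N_u-h_K$ is bounded and $K$ is a lattice polytope, then
\[
\check T_u=\sum_\Gamma\gamma(\sigma_\Gamma)\,\check T_{u_\Gamma},\qquad u_\Gamma=\lim_{s\to\infty}\big(u(\cdot+sv)-sh_K(v)\big)\ \text{ in }L^1_{loc},
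\]
where $v$ is any point in the relative interior of $\sigma_\Gamma$.
\item[(iii)] Let $\dim K\geq2$, let $\mathcal C\subset\mathcal S(K)$ be non-empty, compact and connected, and let $\omega\geq0$ be any function on $[0,\infty)$ that increases to $\infty$. Then there is a continuous plurisubharmonic $u$ with Newton body $K$ such that
\[
h_K(x)-\omega(|x|)-C\leq u(z)\leq h_K(x)
\]
and the cluster set of $\check T_u^R$ is exactly $\mathcal C$.
\end{itemize}
\end{theorem}

Part (ii) applies to $u=\log|f|$, and by (iii) its boundedness hypothesis cannot be relaxed to any unbounded rate.

\begin{corollary}\label{cor}
The limit $\check T_u$ exists for all $u$ of linear growth with Newton body $K$ if and only if $\dim K\leq1$ or $\mathcal B(K)=\emptyset$. For every $d$ with $1\leq d\leq n-1$ there is a closed positive current of bidimension $(d,d)$ and finite degree for which $\check T$ does not exist.
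\end{corollary}

Part (iii) is an analogue of Kiselman's theorem on plurisubharmonic functions with prescribed tangents \cite{Kis}, and the idea of gluing models at widely separated scales goes back to that work. For $d<n-1$ we do not determine which of the currents allowed by Theorem~\ref{currents} occur for a given $\Theta$.

Section~\ref{sec:lelong} contains notation and mass estimates. Theorems~\ref{cycles}, \ref{currents} and \ref{psh} are proved in Sections~\ref{sec:V}, \ref{sec:cluster} and \ref{sec:ronkin}, respectively.

\section{Positive currents and Lelong type estimates}\label{sec:lelong}

Let $\Lambda=\bigoplus\Lambda^{p,q}$ be the exterior algebra on the generators $\partial/\partial z_j$ and $\partial/\partial\bar z_j$, with the monomials orthonormal. Positivity is meant in the weak sense of \cite[III.1]{Dem}. We use that it is preserved by linear maps, that a positive $P\in\Lambda^{d,d}$ has non-negative diagonal coefficients $P_{II}$ (with the usual power of $i$), and that $|P|\leq C\tr P$. The trace measure of $T$ is a constant multiple of $T\wedge(dd^c|x|^2)^d$.

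Let $\xi$ be a test form supported in $\{|x|\leq S\}$. Then
\begin{equation}\label{eta}
\langle\check T^R,\xi\rangle=\frac{\langle T,\eta_R\rangle}{\kappa_dR^d},\qquad\eta_R(z):=\int_{|r|<R}\xi(z-r)\,dr.
\end{equation}
We have $\|\eta_R\|_{C^1}\leq C_S\|\xi\|_{C^1}$. Moreover $\eta_R=0$ for $|x|>R+S$, while for $|x|<R-S$ the form $\eta_R$ equals $\check\xi(y):=\int_{\R^n}\xi(r+iy)\,dr$. For a measure $\mu$ on $\T^n$, the current $dx\otimes\mu$ is $\xi\mapsto\int\langle\check\xi,d\mu\rangle$.

The Lelong--Jensen formula \cite[III.(5.5)]{Dem} for the exhaustion $|x|$ reads
\begin{equation}\label{LJ}
\frac1{R^d}\int_{|x|<R}T\wedge(dd^c|x|^2)^d=2^d\int_{|x|<R}T\wedge(dd^c|x|)^d.
\end{equation}
Hence the left hand side increases with $R$, and $T$ has finite degree if and only if $T\wedge(dd^c|x|)^d$ has finite mass.

\begin{lemma}\label{degree}
If $\check T$ exists, then $T$ has finite degree. If $T$ has finite degree, then it has finite mass for the Fubini--Study metric of $\mathbb P^n\supset X$.
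\end{lemma}

\begin{proof}
For the first claim, apply \eqref{eta} to $\xi=\phi(x)(dd^c|x|^2)^d$ with $\phi\geq0$ and $\int\phi=1$. For the second, let $\psi=\frac12\log(1+\sum e^{2x_j})\leq|x|+C$. Given $R$, choose $A$ so large that $\max(\psi,2|x|-A)$ equals $\psi$ for $|x|<R$. This function equals $2|x|-A$ outside a compact set, so Stokes' theorem gives
\[
\int_{|x|<R}T\wedge(dd^c\psi)^d\leq2^d\int_XT\wedge(dd^c|x|)^d.\qedhere
\]
\end{proof}

By the Skoda--El Mir theorem \cite[III.2.3]{Dem}, a current of finite degree thus extends to a closed positive current on $\mathbb P^n$. In bidegree $(1,1)$ it therefore has a potential of linear growth. An analytic cycle of finite degree is algebraic, since by Bishop's theorem \cite{Bis} its closure in $\mathbb P^n$ is analytic, and Chow's theorem applies.

Let $\varepsilon_j^1$ and $\varepsilon_j^2$ denote left multiplication in $\Lambda$ by $\partial/\partial z_j$ and $\partial/\partial\bar z_j$, and let $\iota^a_j$ be the adjoint of $\varepsilon^a_j$. These operators anticommute, except that $\{\iota^a_j,\varepsilon^a_j\}=1$. For $a=1,2$ and $m\in\R^n$ put
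\[
E_a=\sum_jx_j\varepsilon^a_j,\qquad D_a=\sum_j\iota^a_j\frac{\partial}{\partial x_j},\qquad\iota^a_m=\sum_jm_j\iota^a_j.
\]
The $D_a$ are dual to the two differentials of Lagerberg's calculus \cite{Lag}. Let $\lambda_R$ be the image of the measure $T/(\kappa_dR^d)$ under $(x,y)\mapsto(x/R,y)$. If $T$ has finite degree, then the $\lambda_R$, $R\geq1$, have locally uniformly bounded mass.

\begin{lemma}\label{radial}
Let $T$ have finite degree, fix $\rho>0$, and let $\delta(R)$ be the mass of $E_1E_2\lambda_R$ on $\{|x|\leq\rho\}$. Then $\delta(R)\to0$ as $R\to\infty$, and $\int_1^\infty\delta(R)\,dR/R<\infty$.
\end{lemma}

\begin{proof}
Let $P$ be positive and $x\neq0$. Rotate so that $x$ lies on the last coordinate axis, and let $P'$ be the projection of $P$ to $\C^{n-1}$, which is positive. Then $|E_1E_2P|=|x|^2|P'|\leq C|x|^2\tr P'$, whereas $\langle P,(dd^c|x|)^d\rangle=c|x|^{-d}\tr P'$ with $c>0$. Hence $|E_1E_2T|\leq C|x|^{d+2}\,T\wedge(dd^c|x|)^d$, so the measure $(1+|x|)^{-d-2}|E_1E_2T|$ is finite. Since
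\[
\delta(R)=\kappa_d^{-1}R^{-d-2}\,|E_1E_2T|(\{|x|\leq\rho R\}),
\]
the two claims follow from dominated convergence and Fubini's theorem.
\end{proof}

\section{The current $\check T_V$}\label{sec:V}

Let $Z$ be the coset through $a$ of a $d$-dimensional rational subspace $L$, and let $Z'\subset\T^n$ be its coamoeba. Then $T_Z$ is a constant $(d,d)$-vector $\vec L$ times the volume measure of $(\operatorname{Re}a+L)\times Z'$. If $\sigma\subset L$ is a $d$-dimensional polyhedral cone, the description of $\eta_R$ gives
\begin{equation}\label{coset}
\int_{Z\cap\{x\in\operatorname{Re}a+\sigma\}}\eta_R=\kappa_dR^d\gamma(\sigma)\int_{Z'}\langle\check\xi,\vec L\rangle\,d\!\Vol_d+O(R^{d-1})\|\xi\|_{C^0}.
\end{equation}
Taking $\sigma=L$ we see that $\check T_Z=dx\otimes\vec L\Vol_d|_{Z'}$.

We reduce the general case to \eqref{coset} by a resolution of singularities. Reading off the tropical variety from a normal crossing boundary is a standard device, see \cite{ST}, as is integration in logarithmic polar coordinates near such a boundary, see \cite{BJ}.

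\begin{proof}[Proof of Theorem~\ref{cycles}]
By Section~\ref{sec:lelong}, $V$ is algebraic if $\check T_V$ exists. For the rest we may assume by linearity that $V$ is an irreducible algebraic variety. By Hironaka's theorem there are a smooth projective variety $Y$, a simple normal crossing divisor $D\subset Y$ and a proper birational morphism $\Psi\colon Y\setminus D\to V$.

Cover $Y$ by finitely many unit polydiscs $U$, with coordinates $t$ defined near $\overline U$, such that $D=\{t_1\cdots t_q=0\}$ there, $0\leq q\leq d$. The centre of a chart with $q=d$ is called a \emph{corner}, and we arrange that each corner lies in one chart only. Let $\{\chi_U\}$ be a subordinate partition of unity, so that $\langle T_V,\eta\rangle=\sum_U\int\chi_U\Psi^*\eta$. The rational functions $e^{z_j}\circ\Psi$ have their zeros and poles in $D$. Hence on $U$,
\[
\Psi=b(t)+\sum_{k\leq q}\zeta_kv_k,\qquad\zeta_k=-\log t_k=\rho_k+i\theta_k,\quad\rho_k>0,
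\]
with $v_k\in\Z^n$ and $b$ holomorphic near $\overline U$. In the coordinates $(\zeta_1,\dots,\zeta_q,t_{q+1},\dots,t_d)$ the differential of $\Psi$ is bounded. Moreover
\begin{equation}\label{proper}
\Big|\sum\rho_kv_k\Big|\geq c|\rho|,\qquad\rho\in[0,\infty)^q,
\end{equation}
for some $c>0$. Indeed, otherwise $\sum\rho_kv_k=0$ for some such $\rho\neq0$. The curve $t_k=\frac12e^{-s\rho_k}$, $k\leq q$, would then tend to $D$ with its image staying in a compact subset of $V$, contradicting properness.

In the chart at a corner $p$, let $\Psi_p=b(0)+\sum\zeta_kv_k$. The differences $\Psi-\Psi_p$, $d\Psi-d\Psi_p$ and $\chi_U-1$ are all $O(\sum e^{-\rho_k})$. Hence for any test form $\eta$,
\begin{equation}\label{model}
\Big|\int\chi_U\Psi^*\eta-\int_{\rho_1,\dots,\rho_d>0}\Psi_p^*\eta\Big|\leq C\|\eta\|_{C^1}\int_{W}\sum_ke^{-\rho_k}\,d\rho,
\end{equation}
where $W$ is the set of $\rho$ such that $\sum\rho_kv_k$ is within a fixed distance of the projection of $\operatorname{supp}\eta$ to $\R^n$.

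If the $v_k$ are linearly dependent, then $\Psi_p^*\eta=0$. Otherwise we call $p$ \emph{essential}, and we let $\sigma_p$ be the cone and $L_p$ the subspace spanned by the $v_k$. Let $Z_p$ be the coset of $L_p$ through $b(0)$, and let $m_p$ be the index of $\sum\Z v_k$ in $L_p\cap\Z^n$. Then $\Psi_p$ is an $m_p$-sheeted covering of the part of $Z_p$ where $x$ lies in the relative interior of $\operatorname{Re}b(0)+\sigma_p$.

Take $\eta=\eta_R$. By \eqref{proper} only $|\rho|\leq CR$ contributes. So the charts with $q<d$, and also the right hand side of \eqref{model}, contribute $O(R^{d-1})\|\xi\|_{C^1}$. From \eqref{eta} and \eqref{coset} we get
\begin{equation}\label{corners}
\langle\check T_V^R,\xi\rangle=\sum_{p\text{ essential}}m_p\gamma(\sigma_p)\langle\check T_{Z_p},\xi\rangle+O(1/R)\|\xi\|_{C^1}.
\end{equation}
This proves that $\check T_V$ exists, and it proves (iii).

Choose $\Sigma$ so that every cone spanned by some of the $v_k$ of a chart is a union of cones of $\Sigma$. Let $v$ be in the relative interior of $\sigma\in\Sigma_d$ and take $\eta=\xi(\cdot-sv)$. For large $s$ a chart contributes only if $v$ is in the cone spanned by its $v_k$. This happens only for essential corners with $\sigma_p\supset\sigma$, and $v$ is then in the relative interior of $\sigma_p$. In that case $W$ has bounded volume, and all $\rho_k$ tend to $\infty$ on $W$ as $s\to\infty$. So the right hand side of \eqref{model} tends to $0$. Since $Z_p-sv=Z_p$, the integral of $\Psi_p^*\eta$ equals $m_p\langle T_{Z_p},\xi\rangle$ for large $s$. Thus (i) holds with $V_\sigma=\sum_{\sigma_p\supset\sigma}m_pZ_p$. As $\gamma(\sigma_p)=\sum_{\sigma\subset\sigma_p}\gamma(\sigma)$, (ii) follows from \eqref{corners}.

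Optimality is shown in the next example.
\end{proof}

\begin{example}
Let $V=\{1+e^{z_1}+e^{z_2}=0,\ z_j=0\text{ for }j>d+1\}$. By (ii), $\check T_V$ is supported where one of $y_1$, $y_2$, $y_1-y_2$ equals $\pi$. The point $a=(2\pi i/3,-2\pi i/3,0,\dots,0)$ of $V$ is outside this set. Let $\xi=\phi\,(dd^c|x|^2)^d$, with $\phi\geq0$ supported near $a$ and $\phi(a)>0$. Then $\langle\check T_V,\xi\rangle=0$. The function $r\mapsto\langle T_V^r,\xi\rangle$ is non-negative, continuous, positive at $0$, and independent of $r_3,\dots,r_{d+1}$. Hence $\langle\check T^R_V,\xi\rangle\geq c/R$.
\end{example}

\begin{example}
Let $V$ be the line $e^{z_j}=t-a_j$, $j=1,\dots,n$, with distinct $a_j\in\C$. The corners are $t=a_1,\dots,a_n,\infty$, and $\check T_V=\frac12\sum_{j=0}^n\check T_{Z_j}$, where $Z_0=\{z_1=\dots=z_n\}$ and $Z_j=\{e^{z_k}=a_j-a_k,\ k\neq j\}$.
\end{example}

\section{The cluster points of $\check T^R$}\label{sec:cluster}

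In this section $T$ has finite degree. For a measure $\lambda$ on $X$ and $m\in\Z^n$, let $\hat\lambda(m)$ be the image of $e^{-im\cdot y}\lambda$ in $\R^n$. Thus $\Theta_R=\hat\lambda_R(0)$. Closedness of $T$ means that $\sum\iota^1_j\,\partial T/\partial z_j=\sum\iota^2_j\,\partial T/\partial\bar z_j=0$. Taking Fourier coefficients and rescaling, we get
\begin{equation}\label{closed}
(R^{-1}D_1+\iota^1_m)\hat\lambda_R(m)=(R^{-1}D_2-\iota_m^2)\hat\lambda_R(m)=0.
\end{equation}

\subsection{The measure $\Theta$}
For tangent cones of general closed positive currents, the monotonicity formula does not suffice to give uniqueness, see \cite{Kis,BDM}. Here it does, because both equations \eqref{closed} can be used to obtain a differential equation of second order. Put
\[
H=x\cdot\nabla+n-d,\qquad J=\sum_j\varepsilon^2_j\iota^1_j.
\]

\begin{lemma}\label{identity}
If $M$ is a $\Lambda^{d,d}$-valued distribution on $\R^n$ with $D_1M=D_2M=0$, then
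\[
D_2D_1E_1E_2M=(H^2+H-J^*J)M.
\]
\end{lemma}

\begin{proof}
The anticommutation relations give
\[
\{D_a,E_b\}=\delta_{ab}(x\cdot\nabla+n)-\sum_j\varepsilon^b_j\iota^a_j,\qquad D_2J=JD_2+D_1,\qquad D_2H=(H+1)D_2.
\]
The operator $\sum_j\varepsilon_j^a\iota_j^a$ multiplies by the degree in the $a$th set of generators. Hence $D_1E_2M=-JM$ and $D_2E_2M=HM$, and
\[
D_1E_1E_2M=HE_2M-E_1D_1E_2M=HE_2M+E_1JM.
\]
Now apply $D_2$, and use that $\{D_2,E_1\}=-J^*$ and $D_2JM=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{currents} (i)]
Let $M_s=\Theta_{e^s}$, $s\geq0$. As a distribution, $M_s(x)=e^{(n-d)s}M_0(e^sx)$, so $\partial_sM_s=HM_s$. The operator $J^*J$ on $\Lambda^{d,d}$ is self-adjoint and non-negative. Let $P$ be an eigenvector, and write its eigenvalue as $a(a+1)$ with $a\geq0$. For a test function $\phi$ put $F(s)=\int\phi\,d(M_s,P)$. Since the masses are locally bounded, it is enough to show that every such $F$ has a limit as $s\to\infty$.

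Both $F$ and $F'$ are pairings of $M_s$ with fixed test functions, so they are bounded. By \eqref{closed} with $m=0$ and Lemma~\ref{identity},
\[
F''+F'-a(a+1)F=g,\qquad|g(s)|\leq C\delta(e^s),
\]
and $g\in L^1(0,\infty)$ by Lemma~\ref{radial}. The bounded function $F_1=F'+(a+1)F$ satisfies $F_1'=aF_1+g$. If $a=0$, then $F_1$ has a limit. If $a>0$, boundedness forces $F_1(s)=-\int_s^\infty e^{a(s-t)}g(t)\,dt$, which tends to $0$. In both cases $F'+(a+1)F$ converges, and hence so does $F$.
\end{proof}

Clearly $\Theta(tA)=t^d\Theta(A)$ for $t>0$. Therefore $\Theta$ has no mass on a level set $\{h=c\}$, $c>0$, of a continuous positively $1$-homogeneous function $h$.

\subsection{The distribution of arguments}
Let $\lambda$ be the weak limit of a sequence $\lambda_{R_j}$ with $R_j\to\infty$. It is positive and $\hat\lambda(0)=\Theta$, so it has no mass on $\{|x|=1\}$. By \eqref{LJ}, the mass of $T$ on $\{R-S\leq|x|\leq R+S\}$ is $o(R^d)$. So \eqref{eta} shows that
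\begin{equation}\label{project}
\check T^{R_j}\to dx\otimes\mu,\qquad\mu(A):=\lambda(\B\times A).
\end{equation}
By compactness, every cluster point of $\check T^R$ arises in this way.

\begin{lemma}\label{structure}
Let $L\subset\R^n$ be a linear subspace.
\begin{itemize}
\item[(i)] The restriction of $\lambda$ to $L\times\T^n$ is tangent to $L\otimes\C$. In particular, it vanishes if $\dim L<d$.
\item[(ii)] If $L$ is rational, then the restriction of $\lambda$ to $L^\circ\times\T^n$ is invariant under translation of $y$ by $L$.
\end{itemize}
\end{lemma}

\begin{proof}
(i): Let $\eta\in L^\perp$. Test the equation $D_1\Theta=0$ with $\epsilon\psi(\eta\cdot x/\epsilon)\phi(x)$, where $\psi$ and $\phi$ are test functions and $\psi'(0)=1$. Letting $\epsilon\to0$, we find that $\iota^1_\eta\Theta$ has no mass on $\eta^\perp$. Choose orthonormal coordinates in which $L=\R^k\times\{0\}$. Then $\Theta_{II}$ has no mass on $L$ unless $I\subset\{1,\dots,k\}$, and the same follows for the non-negative measures $\lambda_{II}$ on $L\times\T^n$.

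Let $P$ be positive with these diagonal coefficients equal to zero. Apply the linear map that is the identity on $L$ and multiplication by $t$ on $L^\perp$. The image of $P$ is positive and has the same trace, so it stays bounded as $t\to\infty$. Hence $P$ is tangent to $L\otimes\C$.

(ii): By Lemma~\ref{radial} and \eqref{closed},
\begin{equation}\label{limiteq}
E_1E_2\hat\lambda(m)=0,\qquad\iota^1_m\hat\lambda(m)=\iota^2_m\hat\lambda(m)=0.
\end{equation}
Since $\{\iota^a_m,E_b\}=\delta_{ab}\,m\cdot x$, it follows that
\[
0=\iota^2_m\iota^1_mE_1E_2\hat\lambda(m)=(m\cdot x)^2\,\hat\lambda(m).
\]
So $\hat\lambda(m)$ is carried by $m^\perp$, which misses $L^\circ$ unless $m\in L^\perp$. Thus only frequencies in $L^\perp$ occur over $L^\circ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{currents} (ii)]
The curve $R\mapsto\check T^R$, $R\geq1$, is continuous and lies in a compact metrizable set of currents. So its cluster set is non-empty, compact and connected.

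The countably many sets $L^\circ$ partition $\R^n$. In \eqref{project} we therefore have $\mu=\sum_L\mu_L$ with $\mu_L(A)=\lambda((L^\circ\cap\B)\times A)$. By \eqref{limiteq}, the $m$th Fourier coefficient of $\mu_L$ is annihilated by $\iota_m^1$ and $\iota_m^2$, which means that $dx\otimes\mu_L$ is closed. The other properties follow from Lemma~\ref{structure} and $\hat\lambda(0)=\Theta$. If $\Theta$ has no mass on rational hyperplanes, only $L=\R^n$ contributes.
\end{proof}

\section{Ronkin type functions}\label{sec:ronkin}

Now let $d=n-1$ and $\kappa=\kappa_{n-1}$. Let $u$ have linear growth and Newton body $K$, and write $h=h_K$. We identify functions on $X$ with measures by means of $dx\,dy$, and we represent $T_u$ by the matrix $(4\partial^2u/\partial z_j\partial\bar z_k)$. This changes the space of values by a fixed linear isomorphism. The vectors tangent to $\beta^\perp\otimes\C$ become the multiples of $\e\e^t$, where $\e=\e_\beta=\beta/|\beta|$.

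We have $\Theta_R=\kappa^{-1}D^2\big(R^{-1}N_u(Rx)\big)$. Hence $T_u$ has finite degree and $\Theta=\kappa^{-1}D^2h$. We shall also need the standard bound
\begin{equation}\label{upper}
u(z)\leq h(x)+C.
\end{equation}
To see it, note that the functions $u(kz)/k$, $k=1,2,\dots$, are relatively compact in $L^1_{loc}$. Every limit is independent of $y$ and therefore equals $h$. By Hartogs' lemma, the convex function $\sup_yu(x+iy)$ thus has recession function at most $h$, which gives \eqref{upper}.

\subsection{The cluster points}
For $v\in\beta^\perp$, the derivative of $t\mapsto h(v+t\e)$ jumps by $\ell_\beta(v)$ at $t=0$. By Fubini's theorem and Lemma~\ref{structure}, the restriction of $\Theta$ to $\beta^\perp$ is therefore $\kappa^{-1}\e\e^t\ell_\beta(v)\,dv$. In particular $\sum w_\beta\leq\tr Q_K<\infty$. For almost every $v\in\beta^\perp$ the restriction of $h$ to $\beta^\perp$ is differentiable at $v$, and $K^v$ is then a segment of length $\ell_\beta(v)\geq0$ parallel to $\beta$.

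Let $\lambda$ be a cluster point of $\lambda_R$. By Lemma~\ref{structure}, $\lambda=\Theta\otimes dy$ off the rational hyperplanes, and over $\beta^\perp$ we have $\lambda=\e\e^t\lambda^\beta$. Here $\lambda^\beta$ is a positive measure that is invariant under translation of $y$ by $\beta^\perp$. We view it as a measure on $\beta^\perp\times\R/2\pi\Z$ by means of $\theta=\beta\cdot y$, and we let $d\theta$ be the Haar probability measure. The image of $\lambda^\beta$ in $\beta^\perp$ is $\kappa^{-1}\ell_\beta\,dv$. As $\ell_\beta$ is $0$-homogeneous, $\lambda^\beta=0$ unless $\beta\in\mathcal B(K)$.

\begin{proof}[Proof of Theorem~\ref{psh} (i)]
For $\beta\in\mathcal B(K)$, the part of $\lambda^\beta$ over $\B$ projects to a positive measure of mass $w_\beta$ on the circle. This measure equals $w_\beta(1+G_\beta'')\,d\theta$ for a unique $G_\beta\in\mathcal G$. By \eqref{project}, the corresponding cluster point of $\check T_u^R$ has the matrix
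\[
Q_K+\sum_\beta w_\beta\,\e_\beta\e_\beta^t\,G_\beta''(\beta\cdot y)=D^2\varphi_G.
\]
The rest is contained in Theorem~\ref{currents}.
\end{proof}

Distinct $\beta$ involve disjoint sets of frequencies. So $G\mapsto dd^c\varphi_G$ is injective, and it is a homeomorphism from the compact metrizable space $\mathcal G^{\mathcal B(K)}$ onto $\mathcal S(K)$.

\subsection{The case of bounded $N_u-h$}
Fix $\beta\in\mathcal B(K)$ and let $\tilde u$ be the average of $u$ over translations by the subtorus $\{\beta\cdot y=0\}$. For $v\in\beta^\perp$ and $w\in\C$ put $U(v,w)=\tilde u(v+w\e)$. This is a subharmonic function of $w$ on the cylinder with coordinates $t=\operatorname{Re}w$ and $\theta=|\beta|\operatorname{Im}w\in\R/2\pi\Z$, and its mean over $\theta$ is $N_u(v+t\e)$.

The function $\tilde u$ is plurisubharmonic and invariant under $i\beta^\perp$, so $U(\cdot,w)$ is convex or identically $-\infty$. By \eqref{upper}, $U(sv,w)-sh(v)$ is bounded above for $s\geq0$. It therefore decreases to a limit $U_v(w)$ as $s\to\infty$.

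\begin{proposition}\label{bounded}
Assume that $N_u-h$ is bounded or that $\dim K\leq1$. Then $U_v$ is subharmonic. Let $\nu_v$ be the image on the circle of the measure $\Delta U_v\,dt\,d\theta$. Then $\lambda^\beta=\kappa^{-1}\nu_v\,dv$ for every cluster point $\lambda$. In particular $\lambda_R$ converges.
\end{proposition}

\begin{proof}
The mean of $U_v$ over $\theta$ is $\lim_s(N_u(sv+t\e)-sh(v))$. If $N_u-h$ is bounded, this equals $h_{K^v}(t\e)+O(1)$. If $\dim K\leq1$, then $K$ is a segment parallel to $\beta$, so $K^v=K$ and $h$ is linear on $\beta^\perp$. The convex function $v\mapsto N_u(v+t\e)-h(v)$ is then bounded above on $\beta^\perp$, hence constant, and the mean is $N_u(t\e)$. In both cases the mean is finite and its slope increases by $\ell_\beta(v)$ in total. Thus $U_v$ is subharmonic, $\nu_v$ has mass $\ell_\beta(v)$, and $\Delta U(Rv,\cdot)\to\Delta U_v$ weakly as $R\to\infty$.

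Let $\chi(x)$ and $\phi(\theta)$ be non-negative test functions. By Fubini's theorem,
\[
\int\chi(x)\phi(\beta\cdot y)\,d(\e^t\lambda_R\e)=\frac1\kappa\int_{\beta^\perp}\Big(\int\chi(v+t\e/R)\,\phi(\theta)\,\Delta U(Rv,\cdot)\,dt\,d\theta\Big)dv.
\]
The lower limit of the inner integral is at least $\chi(v)\int\phi\,d\nu_v$. By Fatou's lemma, $\lambda^\beta\geq\kappa^{-1}\nu_v\,dv$. Both sides have the image $\kappa^{-1}\ell_\beta\,dv$ in $\beta^\perp$, so they are equal. Finally, $\Theta$ and the measures $\lambda^\beta$ determine $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{psh} (ii)]
The limit exists by Proposition~\ref{bounded} and \eqref{project}. Let $N_u-h$ be bounded and let $K$ be a lattice polytope. Take an edge $\Gamma$, parallel to $\beta$, and a point $p\in\Gamma$. As above, $\tilde u-p\cdot x$ is non-increasing in every direction that belongs to $\sigma_\Gamma$. If $v,v'$ are in the relative interior of $\sigma_\Gamma$, then $sv-v'\in\sigma_\Gamma$ for large $s$. Hence the decreasing limit $u_\Gamma$ of $\tilde u(\cdot+sv)-sh(v)$ does not depend on $v$. Its Ronkin function is $h_\Gamma+O(1)$.

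The family $u(\cdot+sv)-sh(v)$ is locally bounded above and has locally bounded Ronkin functions, so it is relatively compact in $L^1_{loc}$. Any cluster point $u'$ satisfies $u'\leq h_\Gamma+C$ by \eqref{upper}. By Liouville's theorem, $u'-p\cdot x$ is constant on the cosets of $\beta^\perp$. So $u'$ equals its own average, which is $u_\Gamma$.

For $v$ in the relative interior of $\sigma_\Gamma$ we have $U_v(w)=u_\Gamma(w\e)$, so $\nu_v=:\nu_\Gamma$ is independent of $v$. Proposition~\ref{bounded}, applied to $u_\Gamma$, shows that $\check T_{u_\Gamma}$ has the matrix $\e\e^t\nu_\Gamma(\beta\cdot y)$. Since $\Theta$ is carried by the cones $\sigma_\Gamma$, the same proposition applied to $u$ gives the formula.
\end{proof}

\subsection{Prescribed cluster sets}
For $G\in\mathcal G^{\mathcal B(K)}$, let $\lambda(G)$ be the measure that equals $\Theta\otimes dy$ off the hyperplanes $\beta^\perp$, $\beta\in\mathcal B(K)$, and has
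\[
\lambda^\beta=\kappa^{-1}\ell_\beta(v)\,dv\otimes(1+G_\beta'')\,d\theta.
\]
It depends continuously on $G$, and it corresponds to $dd^c\varphi_G$ under \eqref{project}. Call $G$ \emph{regular} if all $G_\beta$ are smooth with $1+G_\beta''>0$, and all but finitely many vanish. The regular $G$ are dense.

\begin{lemma}\label{models}
If $G$ is regular, then there is a continuous plurisubharmonic $u$ such that $0\leq u-h\leq C$ and $\lambda_R\to\lambda(G)$.
\end{lemma}

\begin{proof}
Let $F$ be the finite set of $\beta$ with $G_\beta\neq0$. Let $q(t)=c(1-t^2)_+^4$, with $c$ such that $\int q=1$. Since $q''=8c(1-t^2)_+^2(7t^2-1)$, we have $q''\geq-Cq$. For $\epsilon>0$ let $\psi$ be the convex function with $\psi''(t)=\epsilon q(\epsilon t)$ and $\psi(t)=t_+$ for $|t|\geq1/\epsilon$. For $\beta\in F$ put
\[
g_\beta(t+i\theta)=\psi(t)+\psi''(t)\big(G_\beta(\theta)-\min G_\beta\big).
\]
Then $g_\beta\geq t_+$, with equality for $|t|\geq1/\epsilon$. For small $\epsilon$,
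\[
\Delta g_\beta=\psi''(1+G_\beta'')+\psi''''(G_\beta-\min G_\beta)\geq\psi''(1+G_\beta''-C'\epsilon^2)\geq0,
\]
and $\int\Delta g_\beta\,dt=1+G_\beta''$. Define
\[
u_\beta(z)=\max\{p\cdot x+a\,g_\beta(\beta\cdot z);\ a\geq0,\ p\in K,\ p+a\beta\in K\}.
\]
This function is continuous and plurisubharmonic. Taking $a=0$ gives $u_\beta\geq h$. Since $p\cdot x+a(\beta\cdot x)_+\leq h(x)$, the difference $u_\beta-h$ is bounded and vanishes for $|\beta\cdot x|\geq1/\epsilon$. Let $u$ be the maximum of $h$ and the $u_\beta$, $\beta\in F$.

We apply Proposition~\ref{bounded}. Let $\beta\in\mathcal B(K)$. Almost every $v\in\beta^\perp$ lies in no other rational hyperplane and has $K^v=[p_0,p_0+a_0\beta]$ with $a_0|\beta|=\ell_\beta(v)$. Fix such a $v$.

If $\beta\notin F$, then $U(sv,w)=h(sv+t\e)$ for large $s$, so $\nu_v=\ell_\beta(v)\,d\theta$. If $\beta\in F$, then $U(sv,w)=u_\beta(sv+w\e)$ for large $s$. In the limit $s\to\infty$ only $p\in K^v$ compete in the maximum. As $g_\beta\geq t_+$, the best choice is $p=p_0$, $a=a_0$. Thus $U_v(w)=t\,p_0\cdot\e+a_0g_\beta(|\beta|w)$, which gives $\nu_v=\ell_\beta(v)(1+G_\beta'')\,d\theta$.
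\end{proof}

\begin{proof}[Proof of Theorem~\ref{psh} (iii)]
Translating $K$ amounts to adding a linear function of $x$, so we may assume that $0$ is in the relative interior of $K$. Then $0\leq h\leq A|x|$, and $\{h=0\}$ is a subspace of dimension at most $n-2$. By Lemma~\ref{structure} and homogeneity, $\Theta$ has no mass on any set $\{h=c\}$, $c\geq0$.

Regard $\mathcal C$ as a subset of $\mathcal G^{\mathcal B(K)}$. There is a sequence of regular $G^k$, $k\geq1$, whose set of accumulation points is $\mathcal C$ and which satisfies $\operatorname{dist}(G^k,G^{k+1})\to0$. Indeed, by connectedness we can choose for each $j$ a closed chain in $\mathcal C$ with steps at most $1/j$, based at a fixed point and passing through a $1/j$-net. We concatenate these chains and perturb the $k$th term by at most $1/k$.

Let $u_k$ be given by Lemma~\ref{models} for $G^k$, with rescaled measures $\lambda_{k,R}$, and put $u_0=h$. Choose $1\leq C_1\leq C_2\leq\cdots$ with $u_k-h\leq C_k$. Put $b_k=(k+1)C_k$, $c_k=b_1+\dots+b_k$ and $c_0=0$. Fix a metric for the weak topology on measures with values in the positive semidefinite matrices. Let $\rho_0=1$ and choose $\rho_1,\rho_2,\dots$ successively so large that
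\begin{gather*}
\rho_k\geq(k+3)\rho_{k-1},\qquad\frac{b_1}{\rho_1}\leq\frac14,\qquad\frac{b_{k+1}}{\rho_{k+1}}\leq\frac{b_k}{2\rho_k},\qquad\omega(\rho_k/A)\geq2c_{k+1},\\
\operatorname{dist}\big(\lambda_{k,R},\lambda(G^k)\big)\leq1/k\quad\text{for }R\geq\sqrt{\rho_k}.
\end{gather*}
Define
\[
a_k=1-\sum_{j>k}\frac{b_j}{\rho_j}\in[\tfrac12,1),\qquad f_k=a_ku_k-c_k,\qquad u=\sup_{k\geq0}f_k.
\]
The difference $f_k-f_{k-1}$ is within $C_k$ of $b_k(h/\rho_k-1)$. So it is positive where $h>(1+\frac1{k+1})\rho_k$ and negative where $h<(1-\frac1{k+1})\rho_k$. The supremum is therefore locally a finite maximum, $u$ is continuous and plurisubharmonic, and
\begin{equation}\label{glue}
u=a_ku_k-c_k\quad\text{where}\quad\big(1+\tfrac1{k+1}\big)\rho_k<h<\big(1-\tfrac1{k+2}\big)\rho_{k+1}.
\end{equation}

Since $C_k\leq c_k$, we have $u\leq h$. Since $u\geq a_kh-c_k$ for all $k$ and $a_k\to1$, the Newton body of $u$ is $K$. Where $\rho_k\leq h\leq\rho_{k+1}$ with $k\geq1$,
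\[
h-u\leq(1-a_k)\rho_{k+1}+c_k\leq2b_{k+1}+c_k\leq2c_{k+1}\leq\omega(|x|),
\]
and where $h\leq\rho_1$ we have $h-u\leq2b_1$. This proves the required bounds.

It remains to find the cluster set. Let $R_j\to\infty$ and define $k=k(j)$ by $\sqrt{\rho_{k-1}\rho_k}\leq R_j<\sqrt{\rho_k\rho_{k+1}}$. Then $\rho_{k-1}/R_j\to0$, $\rho_{k+1}/R_j\to\infty$ and $R_j\geq\sqrt{\rho_k}$. After passing to a subsequence we may assume that
\[
\rho_k/R_j\to c\in[0,\infty],\qquad G^k\to G\in\mathcal C,\qquad\lambda_{R_j}\to\lambda.
\]
Then also $G^{k-1}\to G$, so both $\lambda_{k,R_j}$ and $\lambda_{k-1,R_j}$ tend to $\lambda(G)$. By \eqref{glue}, for large $j$ the measure $\lambda_{R_j}$ equals $a_{k-1}\lambda_{k-1,R_j}$ on any given compact subset of $\{0<h<c\}$, and it equals $a_k\lambda_{k,R_j}$ on any given compact subset of $\{h>c\}$. Hence $\lambda=\lambda(G)$ outside $\{h=0\}\cup\{h=c\}$. Both measures are positive with image $\Theta$ in $\R^n$, so neither has mass on this set. Thus $\lambda=\lambda(G)$.

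By \eqref{project}, every cluster point of $\check T_u^R$ belongs to $\mathcal C$. Taking $R_j=\rho_{k(j)}$ along suitable sequences $k(j)$ shows that every point of $\mathcal C$ occurs.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
If $\mathcal B(K)=\emptyset$, then $\mathcal S(K)$ is a single point, and if $\dim K\leq1$, then Theorem~\ref{psh} (ii) applies. Otherwise $\mathcal S(K)$ is compact and connected with more than one point, and we take $\mathcal C=\mathcal S(K)$ in Theorem~\ref{psh} (iii).

For the last claim, let $K$ be the standard simplex in $\R^{d+1}$. We obtain a current of bidimension $(d,d)$ on $(\C^*)^{d+1}$ whose averages do not converge. Push it forward to $X$ by the inclusion of a coordinate subtorus. This operation commutes with the formation of $\lambda_R$, so by \eqref{project} the new current also has more than one cluster point.
\end{proof}

\begin{thebibliography}{99}
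\bibitem{Bab} F. Babaee, \emph{Dynamical tropicalisation}, arXiv:2112.09112.
\bibitem{Bis} E. Bishop, \emph{Conditions for the analyticity of certain sets}, Michigan Math. J. 11 (1964), 289--304.
\bibitem{BDM} M. Blel, J.-P. Demailly and M. Mouzali, \emph{Sur l'existence du c\^one tangent \`a un courant positif ferm\'e}, Ark. Mat. 28 (1990), 231--248.
\bibitem{BJ} S. Boucksom and M. Jonsson, \emph{Tropical and non-Archimedean limits of degenerating families of volume forms}, J. \'Ec. polytech. Math. 4 (2017), 87--139.
\bibitem{Dem} J.-P. Demailly, \emph{Complex analytic and differential geometry}, online book.
\bibitem{JS} P. Johansson and H. Samuelsson Kalm, \emph{A Ronkin type function for coamoebas}, J. Geom. Anal. 27 (2017), 643--670.
\bibitem{Kis} C. O. Kiselman, \emph{Tangents of plurisubharmonic functions}, International Symposium in Memory of Hua Loo Keng, vol. II, Springer, 1991, 157--167.
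\bibitem{Lag} A. Lagerberg, \emph{Super currents and tropical geometry}, Math. Z. 270 (2012), 1011--1050.
\bibitem{MS} D. Maclagan and B. Sturmfels, \emph{Introduction to tropical geometry}, Amer. Math. Soc., 2015.
\bibitem{NS} M. Nisse and F. Sottile, \emph{The phase limit set of a variety}, Algebra Number Theory 7 (2013), 339--352.
\bibitem{PR} M. Passare and H. Rullg{\aa}rd, \emph{Amoebas, Monge--Amp\`ere measures, and triangulations of the Newton polytope}, Duke Math. J. 121 (2004), 481--507.
\bibitem{Ras} A. Rashkovskii, \emph{Indicators for plurisubharmonic functions of logarithmic growth}, Indiana Univ. Math. J. 50 (2001), 1433--1446.
\bibitem{ST} B. Sturmfels and J. Tevelev, \emph{Elimination theory for tropical varieties}, Math. Res. Lett. 15 (2008), 543--562.
\end{thebibliography}

\end{document}
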